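\documentclass[11pt]{amsart}
\title{Auslander--Reiten components for Gorenstein rings of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,fullpage}

\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator{\id}{id}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\stHom}{\underline{\Hom}}
\newcommand{\stEnd}{\underline{\End}}
\newcommand{\stCM}{\underline{\CM}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
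\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{sit}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the shapes of all components of the stable Auslander--Reiten quiver of a one-dimensional complete Gorenstein local ring $(R,\m)$ with algebraically closed residue field, when $R$ is not a hypersurface. The component of $\m$ is $\ZZ T$ for a star $T$ which can be read off from $\End_R\m$. Every other component is a tube, $\ZZ A_\infty$, $\ZZ A_\infty^\infty$ or $\ZZ D_\infty$. Outside three cases of multiplicity four, we list the components of the last two kinds individually. In particular, over a domain every infinite component is a tube or $\ZZ A_\infty$.
\end{abstract}

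\maketitle

\section{Introduction}

For group algebras, the shapes of Auslander--Reiten (AR) components are described by theorems of Webb \cite{We} and Erdmann \cite{Er}. The corresponding problem for Cohen--Macaulay modules over rings of infinite type motivates the work of Ariki, Kase and Miyamoto \cite{AKM} and of Roy \cite{Roy}, who show that certain components over one-dimensional hypersurfaces are tubes. Isolated hypersurface singularities had been studied by Dieterich \cite{Di}, and Gorenstein isolated singularities of dimension two by Puthenpurakal \cite{Pu}. In all these cases the AR translation is periodic, so that the method of Happel, Preiser and Ringel \cite{HPR} applies. Beyond the periodic case, Miyamoto \cite{Mi} treats the Heller component of $\mathcal O[X,Y]/(X^2,Y^2)$, where $\mathcal O$ is a complete DVR. Roy's thesis \cite{RoyT} obtains lists of potential shapes by adapting methods of Green, Kerner and Zacharia \cite{GZ,KZ}, which were designed for modules of finite complexity.

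Our main result, Theorem~\ref{main}, solves the problem for complete Gorenstein local rings $(R,\m)$ of dimension one with algebraically closed residue field. The ring need not be reduced or contain a field, and nothing is assumed about the growth of resolutions. Over a hypersurface all infinite components are tubes. Otherwise, decompose the maximal ideal of $\End_R\m$ into indecomposables $\n_1,\dots,\n_r$. We show that the tree class of the component of $\m$ is a star with $r$ arms. The $i$th arm has length one if $\n_i$ has multiplicity one, and is infinite otherwise. So the direct analogue of Webb's theorem is false, but it fails for at most one component: all the others are tubes, $\ZZ A_\infty$, $\ZZ A^\infty_\infty$ or $\ZZ D_\infty$. Outside three cases of multiplicity four, those of the last two kinds correspond to overrings of the double points attached to the $\n_i$ of multiplicity two. As a consequence, every component has tree class $A_\infty$ as soon as the component of $\m$ does.

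Section 2 contains preliminaries. In Section 3 we construct an additive function on the quiver, by counting the syzygies of the residue field among the summands of $M/xM$. Section 4 uses it to compute the component of $\m$. Section 5 deals with periodic components and finite tree classes, and Section 6 with the irreducible maps on which our function is forced to be nonzero. The main result is proved in Section 7, and Section 8 gives examples.

\section{Preliminaries}

\begin{notation}
Throughout, $(R,\m,k)$ is a complete Gorenstein local ring of dimension one, $k$ is algebraically closed, and $Q$ is the total quotient ring. \emph{Unless stated otherwise, $R$ has embedding dimension at least three.} We write $\CM(R)$ for the category of maximal Cohen--Macaulay modules, and $L_p(R)$ for the subcategory of those which are free at all minimal primes. The symbols $\ell$, $\mu$, $\Omega$ and $(-)^*$ denote length, number of generators, syzygy and $R$-dual. The multiplicity $e(M)$ is additive on exact sequences, and $e(M)\ge\mu(M)$ for $M\in\CM(R)$. Put $e=e(R)$.
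\end{notation}

\subsection{The stable category.}
The stable category $\stCM(R)$ is triangulated, with $[1]=\Omega^{-1}$. We identify it with the bounded derived category modulo perfect complexes \cite{Bu}, so every finitely generated module defines an object of it. Let $\T$ be the thick subcategory given by $L_p(R)$. It contains the modules of finite length, and its Hom modules have finite length.

If $M$ has no free summand, a stably zero map $M\to N$ has image in $\m N$. A stably zero endomorphism $h$ of a module in $L_p(R)$ satisfies $\trace(h\otimes Q)\in R$; this is the easy half of \cite[Lemma 3.3]{Roy}.

By a \emph{vertex} we mean a nonfree indecomposable $M\in L_p(R)$, and by a \emph{component}, a component of the stable AR quiver on these vertices. We recall some facts from \cite[Chapters 2, 3 and 5]{Yo} and \cite{Roy}. Each vertex $M$ ends an AR sequence in $\CM(R)$, and $\tau M=\Omega M$. Write $\md M$ for the nonfree part of the middle term, and extend $\md$ additively. We obtain a triangle
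\[
\tau M\longrightarrow \md M\longrightarrow M\xrightarrow{\ \rho_M\ }M .
\]
The map $\rho_M$ generates the socle of $\stEnd(M)$ and factors through every nonzero map into $M$. It composes to zero with maps into $M$ which are not split epimorphisms, and with maps out of $M$ which are not split monomorphisms. For $M,N\in\T$, the modules $\stHom(M,N)$ and $\stHom(N,M)$ are Matlis dual. Since $k$ is algebraically closed, a vertex $U$ occurs in $\md M$ as often as $\tau M$ occurs in $\md U$.

\subsection{Branches and admissible elements.}
A \emph{branch} is the normalization $V$ of $R/\p$, for a minimal prime $\p$. It is a DVR with residue field $k$, finite over $R$, and $t$ will denote a uniformizer. Call $x\in\m$ \emph{admissible} if $xV=\m V$ for every branch. Then $x$ is a nonzerodivisor outside $\m^2$, and $\ell(M/xM)=e(M)$ for $M\in\CM(R)$. As $k$ is infinite, $\m$ is not a finite union of proper subideals. Thus admissible elements exist, and can be chosen outside finitely many given proper subideals of $\m$.

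For admissible $x$ write $\ov R=R/xR$. This is an artinian Gorenstein ring of embedding dimension at least two, so $e\ge4$. Neither $R$ nor $\ov R$ is a hypersurface, so over both rings the Betti numbers of $k$ are unbounded \cite[\S8.1]{Av} and the shifts of $k$ are pairwise nonisomorphic. Since $\ell(\Omega_{\ov R}^nk)\equiv\pm1\pmod e$, we get
\begin{equation}\label{length}
\ell(\Omega^n_{\ov R}k)\ge e-1\qquad(n\ne0).
\end{equation}

\subsection{The endomorphism ring of $\m$.}
Put $\Lambda=(\m:_Q\m)=(R:_Q\m)$. Then $\Lambda/R\cong k$, so $\Lambda\cong k$ in $\T$. Every module in $\CM(R)$ without free summands is a $\Lambda$-module \cite{Ba}, and maps between such modules are $\Lambda$-linear. The sequence in the next lemma is well known; compare \cite{Dr}.

\begin{lem}\label{Lambda}
The ring $\Lambda$ is local and is not a DVR. If $\n$ is its maximal ideal, then
\[
0\to\m\to R\oplus\n\to\Lambda\to0
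\]
is an AR sequence. No other AR sequence has a free summand in its middle term.
\end{lem}

\begin{proof}
Suppose $\m=\m_1\oplus\m_2$ nontrivially, and choose a nonzerodivisor $x=x_1+x_2$ with $x_i\in\m_i\setminus\m\m_i$. Then $\m x_1\subseteq xR$ and $x_1\notin xR+\m^2$. So the socle of $R/xR$ is not in the square of its maximal ideal, which forces $R/xR$ to have embedding dimension one. Hence $\m$ is indecomposable and $\Lambda$ is local. If $\Lambda$ were a DVR, then $\m=t^2\Lambda$ would have two generators.

We have $R+\n=\Lambda$ and $R\cap\n=\m$, so the sequence is exact, and it does not split. A nonisomorphism from a nonfree indecomposable to $\Lambda$ is $\Lambda$-linear, so has image in $\n$. Thus the sequence is almost split. Finally, an irreducible map $\tau M\to R$ factors through $\m$, so $\tau M\cong\m$.
\end{proof}

\begin{notation}\label{decomp}
Let $\Gamma_0$ be the component of $\m$. On every other component,
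\[
e(\md M)=e(M)+e(\tau M).
\]
Let $\eps_1,\dots,\eps_r$ be the primitive idempotents of $\End_R\n=(\n:_Q\n)$, and put
\[
\n_i=\eps_i\n,\qquad \Lambda_i=\eps_i\Lambda,\qquad e_i=e(\n_i)=e(\Lambda_i).
\]
The $\n_i$ are the indecomposable summands of $\n$. They are vertices supported at disjoint sets of minimal primes, and $\sum e_i=e$.
\end{notation}

As $R_\p$ is Gorenstein, $(0:_Q\p)$ is a one-dimensional vector space over the fraction field of $V$. The following element is essentially the one used in \cite[\S4]{Roy} to produce AR sequences.

\begin{lem}\label{gamma}
For each branch $V$ there is $\gamma\in(0:_Q\p)$ with $\gamma\notin R$, $V\gamma\subseteq\n$ and $tV\gamma\subseteq\m$. In particular $\n=\m+R\gamma$.
\end{lem}

\begin{proof}
The largest $V$-submodule of $(0:_R\p)$ is nonzero and cyclic; write it as $tV\gamma$. Since $V=R+tV$, maximality gives $\gamma\notin R$. Since $\m V\gamma\subseteq R$, the module $V\gamma$ is an ideal of $\Lambda$. It is proper because $\Lambda$ is not a DVR.
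\end{proof}

If $\eps\neq1$ is an idempotent of $Q$, we may choose $\gamma$ with $\eps\gamma=0$. Hence
\begin{equation}\label{quotient}
\eps\Lambda=\eps R\quad\text{and}\quad\eps\n=\eps\m\qquad(\eps\ne1).
\end{equation}

\section{Reduction modulo a parameter.}

\begin{notation}
Fix an admissible $x$. For $M\in\CM(R)$ put $\ov M=M/xM$. This defines an $R$-linear triangle functor to the stable category of $\ov R$. If $M$ has no free summand then neither has $\ov M$, because $\Ext^1_R(M,R)=0$.

The free abelian group on the nonfree indecomposable $\ov R$-modules is a $\ZZ[q^{\pm1}]$-module, with $q$ acting as $\Omega$. The class $[k]$ of the $\ov R$-module $k$ generates a free direct summand of it. For $M\in\CM(R)$ without free summands, let $[M]$ be the class of $\ov M$, and let $P(M)\in\ZZ[q^{\pm1}]$ be the coefficient of $[k]$ in $[M]$. Thus the coefficient of $q^n$ in $P(M)$ is the multiplicity of $\Omega^nk$ as a summand of $\ov M$, and $P(\tau M)=qP(M)$.

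Let $\sigma(M)$ be the value of $P(M)$ at $q=1$, and $\nu(M)$ the number of indecomposable summands of $\ov M$. Both are $\tau$-invariant, and $\sigma(M)\le\nu(M)\le e(M)$.

Finally put $H=\m/x\Lambda=\m\ov R/\soc\ov R$, a module of length $e-2$.
\end{notation}

\begin{lem}\label{nbar}
We have $\ov\n\cong k^2\oplus H$.
\end{lem}

\begin{proof}
Take $\gamma$ as in Lemma~\ref{gamma}. Then $\m x\subseteq x\n$ and $\m\gamma\subseteq xV\gamma\subseteq x\n$, so $x$ and $\gamma$ lie in the socle of $\ov\n$. They are independent modulo $\m\n$, since $\gamma\notin\m$ and $x$ is admissible. So they span a summand $k^2$. The quotient is $\n/(x\Lambda+R\gamma)\cong H$.
\end{proof}

\begin{defn}
An admissible $x$ is \emph{general} for a vertex $M$ if, in $\T$, either $x\id_M\ne0$ or $\m\id_M=0$. This depends only on the $\tau$-orbit of $M$, and excludes at most one proper subideal of $\m$.
\end{defn}

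\begin{prop}\label{additive}
Let $M$ be a vertex outside the $\tau$-orbit of $\m$, and let $x$ be general for $M$. Then
\[
P(\md M)=(1+q)P(M).
\]
If $P(M)\ne0$, then moreover $[\md M]=(1+q)[M]$.
\end{prop}

\begin{proof}
Suppose $x\id_M\neq0$; this case is familiar from integral representation theory. Then $\rho_M$ factors through $x\id_M$, so the class of the AR sequence is divisible by $x$. Hence $\tau M\to\ov{\tau M}$ extends to the middle term, the sequence splits modulo $x$, and both formulas hold.

Now suppose $\m\id_M=0$. We show that $P(M)=P(\md M)=0$. In $\T$ we have $M/xM\cong M\oplus M[1]$ and $\Omega_{\ov R}^nk\cong k[-n]$. Since $M$ is not a shift of $k$, this gives $P(M)=0$.

We claim that no shift of $M$ is a summand of $H$ in $\T$. Otherwise, by Lemma~\ref{nbar}, it is a summand of the cone of $x\id_\n$. The reduction functor sends this cone to $\ov\n\oplus\ov\n[1]$. So an indecomposable summand of $\ov M$ is a shift of a summand $N$ of $H$, and $\m\id_N$ is stably zero over $\ov R$. Every map $H\to\ov R$ is induced by multiplication by an element of $\m$, so has image in $\m^2\ov R$. Hence $\m N\subseteq\m^2N$ and $N\cong k$, contradicting $P(M)=0$.

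These statements apply to all shifts of $M$. So it remains to prove that $k$ is not a summand of $\ov Z$, where $Z=\md M$. For any vertex or sum of vertices $W$, the socle of $\ov W$ consists of the classes of the elements $\varphi(x)$ with $\varphi\in\Hom(\m,W)$. A map $\Lambda\to W$ is stably zero exactly when it sends $1$ into $\m W$. Therefore $k$ is not a summand of $\ov W$ if and only if every composite $\Lambda\xrightarrow{x}\m\to W$ vanishes in $\T$. This holds for $W=M$ and $W=\tau M$.

Consider the triangles $\Lambda\xrightarrow{x}\m\xrightarrow{\pi}H$ and $\tau M\xrightarrow{f}Z\xrightarrow{g}M$, and a map $\varphi\colon\m\to Z$. Since $g\varphi x=0$, we have $g\varphi=\psi\pi$ for some $\psi\colon H\to M$. By the claim, $\psi=g\psi'$. Then $\varphi-\psi'\pi=f\varphi'$ for some $\varphi'\colon\m\to\tau M$, and $\varphi x=\psi'\pi x+f\varphi'x=0$.
\end{proof}

\section{The component of $\m$.}

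\begin{prop}\label{star}
We have $\Gamma_0\cong\ZZ T$, where $T$ is a star with $r$ arms whose centre is the orbit of $\m$. The $i$th arm begins with the orbit of $\n_i$. It has one vertex if $e_i=1$, and is infinite otherwise.

If $x$ is general for $\n_i$ and its neighbours, then $\ov{\n_i}$ has at least $\min(e_i,2)$ simple summands.
\end{prop}

\begin{proof}
Each step below involves finitely many vertices, and we take $x$ general for them. Since $\m/x\m\cong k\oplus\m\ov R$, we have $P(\m)=1+q$. By Lemma~\ref{nbar} and \eqref{length}, each $P(\n_i)$ is a constant. In particular $\n_i$ is not in the orbit of $\m$.

Fix $i$ and put $c=P(\n_i)$. As $\m$ is a summand of $\md\n_i$, Proposition~\ref{additive} gives $c\ge1$. For $j\geq 0$ set
\[
P_j=1+q^{j-1}+(c-2)(1+q+\dots+q^{j-1}).
\]
Then $P_0=P(\Lambda)$, $P_1=c$ and $P_{j+1}=(1+q)P_j-qP_{j-1}$.

Put $N_0=\Lambda$ and $N_1=\n_i$. Suppose we have found vertices $N_1,\dots,N_j$ outside the orbit of $\m$, with $\md N_l=\tau N_{l-1}\oplus N_{l+1}$ for $1\le l<j$, and with $c\ge2$ if $j\ge2$. Write
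\[
\md N_j=\tau N_{j-1}\oplus U.
\]
Proposition~\ref{additive} gives $P(N_l)=P_l$ and $P(U)=P_{j+1}$.

No summand of $U$ lies in the orbit of $\m$. Indeed, if $\tau^n\m$ occurs in $\md N_j$, then it occurs once and $N_j\cong\tau^n\n_l$ for some $l$. So $P_j$ is a monomial of degree $n$. This forces $j=1$ and $n=0$, and the summand is $\tau N_0$.

Let $U$ have $\alpha$ indecomposable summands. Then $(\tau N_j)^\alpha$ is a summand of $\md U$, so $(1+q)P_{j+1}\ge\alpha qP_j$ coefficientwise. The coefficients of $q$ give
\[
2c-2\ge\alpha c\quad(j=1),\qquad\qquad 2c-3\ge\alpha(c-1)\quad(j\ge2).
\]
If $c\ge2$, then $\alpha\le1$ and $P_{j+1}\ne0$. So $N_{j+1}=U$ is a vertex, and the construction continues indefinitely. If $c=1$, then $U=0$ and $\md\n_i=\m$. In that case
\[
\mu(\n_i)e=e(\n_i)+e(\Omega\n_i)=e,
\]
so $\ov{\n_i}$ is cyclic with a simple summand, and $e_i=1$. Conversely, $e_i=1$ implies $c=1$.

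Finally, $P(\tau^nN_j)$ determines $n$ and $j$ when $j\ge1$. If two arms had the same $N_j$, comparing middle terms would show that they have the same $N_{j-1}$, and eventually the same $N_1$. So the orbits found are distinct, and $\tau$ acts freely on each.
\end{proof}

\section{Periodic components and finite trees.}

We use the following theorem from \cite{HPR}; see also \cite[Theorem 4.5.8]{Be}. A connected valued graph with a positive subadditive function which is not additive is a finite Dynkin diagram or $A_\infty$. The next proposition is a standard application.

\begin{prop}\label{periodic}
An infinite periodic component is a tube, even if $R$ is a hypersurface. If $R$ is not a hypersurface, every component is infinite.
\end{prop}

\begin{proof}
Let $M\cong\tau^nM$ lie in the component, with $n>0$, and put $d(Z)=\sum_{i=1}^{n}\ell\,\stHom(\tau^iM,Z)$. This function is $\tau$-invariant and satisfies $2d(Z)\ge d(\md Z)$, with strict inequality at $M$. It is therefore positive on the component. If there are no loops, the tree class is $A_\infty$ and we have a tube.

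If there is a loop, then by \cite[Lemma 6.17]{Roy} the component is a homogeneous tube $X_0,X_1,\dots$ with a loop at $X_0$. The sequence $d(X_j)$ is positive and concave with $d(X_1)\le d(X_0)$. So it is constant and $d$ is additive, a contradiction.

By \cite[Lemma 6.21]{Roy}, if $\m$ is indecomposable then a finite component contains every vertex. This is impossible when $\m$ is not periodic.
\end{proof}

\begin{sit}\label{cover}
Let $\Gamma$ be a nonperiodic component. It has no loops, by \cite[Lemma 6.17]{Roy}. By Riedtmann's theorem \cite[Theorem 4.15.6]{Be}, $\Gamma\cong\ZZ T/\Pi$ for a tree $T$ with symmetric valuation and an admissible group $\Pi$. Choose a \emph{height} function $h\colon\ZZ T\to\ZZ$ which increases by one along each arrow. Then $\tau$ lowers heights by two.

\emph{If $g\in\Pi$ induces an automorphism of $T$ of finite order, then $g=1$.} Indeed, a power of $g$ is a power of $\tau$, hence trivial. So $g$ preserves heights, and it fixes a vertex of the copy of $T$ at heights $0$ and $1$. By admissibility it then fixes all vertices. In particular $\Gamma=\ZZ T$ if $T$ is finite, $A_\infty$ or $D_\infty$.
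\end{sit}

Step 2 of the next proof is modelled on Kerner's lemma on maps between regular modules over wild hereditary algebras \cite{Ke}.

\begin{prop}\label{finite}
A nonperiodic component $\Gamma\ne\Gamma_0$ has infinite tree class.
\end{prop}

\begin{proof}
Suppose $\Gamma=\ZZ T$ with $T$ finite. Let $\omega$ be a positive eigenvector of the adjacency matrix of $T$, with eigenvalue $\lambda$, scaled so that $\omega\ge1$. For a function $\phi$ on $\Gamma$ put $s_m(\phi)=\sum_{h(Z)=m}\omega(Z)\phi(Z)$. Then
\begin{equation}\label{convex}
s_{m-1}-\lambda s_m+s_{m+1}=\sum_{h(Z)=m+1}\omega(Z)\bigl(\phi(\tau Z)-\phi(\md Z)+\phi(Z)\bigr).
\end{equation}

\emph{Step 1: $\lambda>2$.} Otherwise, taking $\phi$ to be the multiplicity gives a nonnegative concave sequence indexed by $\ZZ$, which must be constant. So $\lambda=2$ and multiplicities are bounded on $\Gamma$. Fix $M\in\Gamma$ and a nonzerodivisor $y$ with $y\id_M=0$ in $\T$. The function $\phi(Z)=\ell\,\stHom(Z,M)\le\mu(Z)\,\ell(M/yM)$ is bounded. All terms on the right of \eqref{convex} are nonnegative for this $\phi$, and the one with $\tau Z=M$ is positive. So $s_m(\phi)$ is convex, bounded and nonconstant, which is absurd.

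\emph{Step 2: Let $Y,L\in\T$, with $Y$ indecomposable and not in $\Gamma$, and let $c\in\ZZ$. For $n\gg0$, every composite $Z\to Y\to L[n]$ with $Z\in\Gamma$ and $h(Z)\le c$ is zero.}

Suppose that $2n>c$ and that $\theta\colon Y\to L[n]$ gives a nonzero composite. Any map $Z\to Y$ factors through $\md\tau^{-1}Z$, so $\theta$ gives nonzero composites at all heights $\ge c$. Let $F$ be the functor $\stHom(-,Y)$ on $\add\Gamma$. Let $F'$ be the subfunctor generated by those maps from vertices of height $2n$ which are killed by $\theta$, and put $I=F/F'$.

If $h(\tau Z)<2n$, then $F'(\md Z)\to F'(\tau Z)$ is onto, so $I(Z)\to I(\md Z)\to I(\tau Z)$ is exact. Put $s_m=s_m(\ell I)$. Then $s_m\ge1$ for $m\ge c$, and \eqref{convex} gives
\[
s_{m-1}-2s_m+s_{m+1}\ge\lambda-2>0\qquad(c<m<2n).
\]
Now $s_c\le s_c(\ell F)$. At height $2n$, the module $I(Z)$ embeds in $\stHom(Z,L[n])=\stHom(\tau^nZ,L)$, and $h(\tau^nZ)=0$. So $s_c$ and $s_{2n}$ are bounded independently of $n$ and $\theta$. As all $s_m$ are nonnegative, this bounds $n$.

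\emph{Step 3: For $Y$ as above and $Z,M\in\Gamma$ with $h(Z)<h(M)$, every composite $Z\to Y\to M$ is zero.}

Since $Z\ncong M$, a nonzero map $Z\to M$ remains nonzero after composition with $M\to\md\tau^{-1}M$. So a nonzero composite yields nonzero composites $Z\to Y\to M'$ with $h(M')$ arbitrarily large. The $M'$ are shifts of finitely many vertices, so this contradicts Step 2.

\emph{Step 4.} Choose a sum $E$ of vertices of height $0$ and a map $E\to k$ through which all maps from vertices of height $0$ factor. Since $k\notin\Gamma$, all maps to $k$ from vertices of height $\le0$ factor through it. Complete it to a triangle $E'\to E\to k\to E'[1]$. Then $\stHom(Z,E')\to\stHom(Z,E)$ is injective for $h(Z)\le-2$.

Suppose that $E'$ has an indecomposable summand $Y\notin\Gamma$. By Step 3, $\stHom(Z,Y)=0$ for $h(Z)\le-2$. As $\stHom(Z,Y)$ embeds in $\stHom(\md Z,Y)$, this holds for all $Z\in\Gamma$. By duality $\stHom(Y,E)=0$, so $Y\cong k[-1]$. But $\stHom(Z,k[-1])=\Hom_R(\Omega^{-1}Z,k)\ne0$. Hence $E'\in\add\Gamma$.

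Let $n\gg0$ and $z\colon k\to k[n]$. By Step 2, $z$ kills $E\to k$, so it factors through $E'[1]$. By Step 2 again, $z$ kills every map $E'[1-n]\to k$. Thus $z[n]\circ z=0$. So every class of large degree in $\Ext_R^*(k,k)$ has square zero. But this algebra is the enveloping algebra of the homotopy Lie algebra of $R$, which is nonzero in degree two since $R$ is singular. It therefore contains a polynomial ring on a class of degree two \cite[\S10.2]{Av}, a contradiction.
\end{proof}

\section{Turning maps.}

In this section $\Gamma\ne\Gamma_0$ is a nonperiodic component. An \emph{irreducible map in $\Gamma$} will mean a map $f\colon X\to Y$ obtained from an AR sequence of $\Gamma$, where one of $X,Y$ is an end term and the other is a nonzero summand of the middle term. These maps are irreducible in both $\CM(R)$ and $\stCM(R)$, and their class is stable under $\tau^{\pm1}$. The idea of following them under syzygies is due to Green and Zacharia \cite{GZ}; in dimension one see \cite{RoyT,RoyHW}.

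\begin{sit}\label{mono}
Suppose $e(X)\le e(Y)$. Then $f$ is not onto, and factoring it through its image shows that it is injective. If its cokernel has a simple submodule $X'/X$, then $X\to X'$ does not split, so $X'=Y$. Thus the cokernel is $k$ if $e(X)=e(Y)$, and lies in $\CM(R)$ otherwise. Since $k$ is not periodic, any irreducible map satisfies $e(\tau^nX)=e(\tau^nY)$ for at most one $n$.
\end{sit}

\begin{defn}
An irreducible map $f\colon X\to Y$ in $\Gamma$ is \emph{turning} if $e(X)<e(Y)$ and $e(\tau X)\ge e(\tau Y)$. Its \emph{fibre} is $B=\Omega(Y/X)$, a nonzero module in $L_p(R)$ without free summands. We fix a map $w$ giving a triangle
\[
B\xrightarrow{\ w\ }X\xrightarrow{\ f\ }Y\longrightarrow B[1].
\]
\end{defn}

\begin{lem}\label{noturn}
If $\Gamma$ has no turning map, then its tree class is $A_\infty$.
\end{lem}

\begin{proof}
For a summand $U$ of $\md M$ put $\delta_U(n)=e(\tau^nM)-e(\tau^nU)$. Call a nonzero $U$ \emph{small at $M$} if $\delta_U(n)>0$ for all $n$. By hypothesis, $\delta_U(n)>0$ implies $\delta_U(n+1)>0$. If $\md M=U\oplus U'$ nontrivially, then
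\[
\delta_U(n)+\delta_{U'}(n)=e(\tau^nM)-e(\tau^{n+1}M).
\]
This cannot be positive for all $n\gg0$, nor negative for all $n\ll0$. By \ref{mono}, it follows that one of $\delta_U,\delta_{U'}$ is always positive and the other is never positive.

If $U$ is small, then $e(U)-e(\tau M)=\delta_{U'}(0)\le0$. Also $U$ is indecomposable, since otherwise
\[
2e(\tau M)\le e(\md U)=e(U)+e(\tau U)<2e(\tau M).
\]
Since $\tau M$ is not small at $U$, either $\md U=\tau M$, or $\md U=\tau M\oplus U_1$ with $U_1$ small at $U$. As $e(U_1)<e(U)$, repeating this shows that $U$ begins a finite unbranched arm of the tree.

It follows that $\md M$ has at most three indecomposable summands. If it has three, they are all small and the tree is finite. If this never happens, the tree is finite or is a path with an end. Now apply Proposition~\ref{finite}.
\end{proof}

In the rest of this section $f\colon X\to Y$ is a turning map with fibre $B$, and factorizations are taken in $\stCM(R)$. We regard the elements of $B^*$ as maps $B\to\m$.

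\begin{lem}\label{waist}
Let $\xi\in B^*\setminus\m B^*$, and let $g\colon B\to Z$ be a map in $\CM(R)$.
\begin{enumerate}
\item Either $g$ factors through $w$, or $w$ factors through $g$.
\item The map $w$ factors through $\xi$, and $w(B)\nsubseteq\m X$.
\item If some $v\in B$ has $w(v)\notin\m X$ and $g(v)\in\m Z$, then $g$ factors through $\xi$.
\item For all admissible $x$ outside a proper subideal of $\m$, the module $\ov X$ has a summand $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is the usual property of irreducible maps; compare \cite[V.5]{ARS}. The map $f$ factors through the homotopy pushout $X'$ of $w$ and $g$. If $X\to X'$ is a split monomorphism, then $w$ factors through $g$. If $X'\to Y$ is a split epimorphism, then $g$ kills $Y[-1]\to B$, so it factors through $w$.

(2) Every map $X\to\m$ extends to $Y\to\m$, because $\Ext^1_R(Y/X,R)=0$ and $Y$ has no free summand. So if $\xi$ factored through $w$, it would be stably zero and would lie in $\m B^*$. Now use (1).

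Put $a=\mu(Y/X)$. There is an exact sequence $0\to B\to X\oplus R^a\to Y\to0$. If $w(B)\subseteq\m X$, then $\mu(Y)=\mu(X)+a$. Hence $e(\tau Y)-e(\tau X)=ae-e(Y/X)=e(B)>0$, a contradiction.

(3) Here $w$ cannot factor through $g$, so (1) and (2) apply.

(4) Write $w=\varphi\xi$. By (2), the ideal $\varphi^{-1}(\m X)$ is properly contained in $\m$. For $x$ outside it, $\varphi(x)$ is a minimal generator of $\ov X$ lying in the socle.
\end{proof}

The remaining results of this section are needed only for part (3) of Theorem~\ref{main}.

\begin{lem}\label{fibre}
There is a nonzero idempotent $\eps\in\End_R\n$ such that either $B\cong\eps\Lambda$, or $\eps\ne1$ and $B^*\cong\eps\Lambda$.
\end{lem}

\begin{proof}
Suppose first that $w\otimes k$ is not injective. Choose a map $B\to k=\Lambda/R$ not factoring through $w$, and lift it to $\psi\colon B\to\Lambda$. By Lemma~\ref{waist}(1), $w$ factors through $\psi$. We have $\n X=\m X$, because every map $X\to\Lambda/R$ lifts to a map $X\to\n$, and $\n^2\subseteq R$. So $\psi(B)\nsubseteq\n$ by Lemma~\ref{waist}(2), and $\psi$ splits. Thus $B=\Lambda\oplus B'$ with $w$ stably zero on $B'$. Then $f$ factors through a complement of $B'[1]$ in $Y$, so $B'=0$ and we take $\eps=1$.

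Now let $w\otimes k$ be injective. We claim that $B$ or $B^*$ is cyclic. Suppose not. Choose an admissible $x$, a branch $V$ in the support of $B$, and $\gamma$ as in Lemma~\ref{gamma}. After scaling a nonzero map from $B$ to the fraction field of $V$, we have $\eta\colon B\to V$ and $b_0\in B$ with $\eta(b_0)=1$. Since $\mu(B),\mu(B^*)\ge2$, there are $v\in B\setminus\m B$ and $\xi\in B^*\setminus\m B^*$ such that $\eta(v)\in tV$ and such that $y=\xi(b_0)\in\m$ maps into $xtV$.

The element $\gamma\eta(v)/x$ multiplies $\m$ into $tV\gamma$, so it lies in $\Lambda=R+R\gamma$. Changing $v$ by a multiple of $xb_0$, we may assume that
\[
\gamma\eta(v)=xu\quad\text{with }u\in R.
\]
Here $u\in\m$. Otherwise $\p=0$ and $\m V=xV\subseteq tV\gamma\subseteq\m$, so that $\Lambda=V$.

Let $Z$ be $(B\oplus R^2)/R(v,-x,-y)$ modulo its torsion submodule, and let $g\colon B\to Z$ be the natural map. Then $g(v)\in\m Z$, so $g=\varphi\xi$ stably for some $\varphi\colon\m\to Z$. The following maps kill $(v,-x,-y)$, so they define $g'\colon Z\to B$ and $\zeta_1,\zeta_2\colon Z\to R$:
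\begin{align*}
g'(b,s_1,s_2)&=\bigl(\gamma\eta(b)+s_1u\bigr)b_0,\\
\zeta_1(b,s_1,s_2)&=\gamma\eta(b)y/x+s_2u,\\
\zeta_2(b,s_1,s_2)&=s_1y-s_2x.
\end{align*}
Here we use that $\gamma\eta(b)\in\Lambda$ acts on $B$, and that $\gamma\eta(b)y/x\in tV\gamma\subseteq R$. We have $\xi g'=x\zeta_1+u\zeta_2$, so $\xi g'\colon Z\to\m$ is stably zero. Computing traces over $Q$, we get
\[
\gamma=\trace(g'g)\equiv\trace(g'\varphi\xi)=\trace(\xi g'\varphi)\equiv0\pmod R.
\]
This contradiction proves the claim.

So $B$ or $B^*$ is a nonfree cyclic module in $L_p(R)$. It is therefore $\eps R=\eps\Lambda$ for an idempotent $\eps\ne0,1$ of $Q$. By Lemma~\ref{waist}(3), every element of $\m\id_B$ factors through the module $\m$. Since $\m\id_\m=0$ in $\T$, we get $\m^2\id_B=0$, and likewise for $B^*$. Taking traces gives $\eps\m^2\subseteq R$. So $\eps\m$ consists of zerodivisors of $\Lambda$, and $\eps\n=\eps\m\subseteq\n$ by \eqref{quotient}.
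\end{proof}

We recall from \cite{Ba} some facts about a one-dimensional complete Cohen--Macaulay local ring $D$ of multiplicity two. The ring $D$ and its finite birational extensions are Gorenstein. Consequently every fractional ideal containing a nonzerodivisor is isomorphic to its endomorphism ring. The endomorphism ring of the maximal ideal is the unique such extension $O$ with $\ell(O/D)=1$.

\begin{prop}\label{double}
Suppose that $\nu(X)=\nu(Y)$ and $\sigma(X)=\sigma(Y)$ for some admissible $x$. Then $B\cong B^*\cong\eps\Lambda$ for an idempotent $\eps\in\End_R\n$ with $e(\eps\Lambda)=2$, and
\[
[Y]=[X]+(q^{-1}-1)[k].
\]
\end{prop}

\begin{proof}
Suppose first that $B=\eps\Lambda$. Evaluation at $\eps$ identifies $B^*$ with $J=\m\cap\eps Q$. We claim that some $y\in J\setminus\m J$ satisfies $\n y\subseteq x\n$.

If $\eps=1$, take $y=x$. Otherwise take a branch $V$ and $\gamma$ with $\eps\gamma=\gamma$, and choose $c\in R$ with $y=\eps x-c\gamma\in\m$. Then $y\in J$ and $\n y=\m y\subseteq x\n$. If $y\in\m J$, then $c\gamma$ generates $xV'$ for every branch $V'$ of $\eps R$. In that case $V$ is the only such branch, $\eps Q$ is its fraction field, and $J\subseteq V\gamma$. Then any $y\in J\setminus\m J$ will do. This proves the claim.

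By Lemma~\ref{waist}(2), we may assume $w(b)=\varphi(yb)$ with $\varphi\colon\m\to X$. Since $\m\notin\Gamma$, Lemma~\ref{Lambda} lets us assume that $\varphi$ extends to $\n$. Then $w(\n B)\subseteq xX$ and $w(\eps)\notin\m X$. So $\ov w$ is the projection $\ov B\to k$ followed by a split monomorphism. Write $\ov X=k\oplus X'$ and $K=\eps\n/x\eps\Lambda$. Then
\[
\ov Y\cong X'\oplus\Omega^{-1}K .
\]
By hypothesis, $K$ is therefore indecomposable and is a shift of $k$. For $\eps=1$, the proof of Lemma~\ref{nbar} gives $K\cong k\oplus H$, which is decomposable. So $\eps\ne1$ and $\ell(K)\le e-2$. By \eqref{length}, $K\cong k$. This gives the formula and $e(B)=2$. The ring $\eps\Lambda$ is then Gorenstein, so $B^*\cong B$.

Suppose instead that $B^*\cong\eps\Lambda$ with $\eps\ne1$. Then $e(\tau Y)-e(\tau X)\equiv e(B)\not\equiv0\pmod e$, so $e(\tau X)>e(\tau Y)$. Hence $(\tau f)^*$ is a turning map with fibre $B^*$. It lies in the dual component, which is not $\Gamma_0$ since $\m^*=\Lambda$. Duality preserves $\nu$ and $\sigma$. So the first case applies to $(\tau f)^*$ and gives $B\cong B^*$. It then applies to $f$ as well.
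\end{proof}

\begin{lem}\label{noperiodic}
Suppose that $e\ge5$ and that some of the $e_i$ have sum two. Let $x$ be general for the $\n_i$ and their neighbours. If $G$ is an $\ov R$-module with $\Omega G\cong G$, then $G=0$.
\end{lem}

\begin{proof}
By Proposition~\ref{star}, $\ov\n$ has at least four simple summands. So $H=k^2\oplus N$, and $N\ne0$ since $\ell(H)\ge3$. Let $C$ be a minimal complete resolution of $G$, with all terms of rank $b$. The homology of $C\otimes k$ and of $C\otimes\ov R/\soc\ov R$ has length $b$ in each degree. So that of $C\otimes H$ has length at most $2b$. The summand $k^2$ accounts for all of it, so $C\otimes N$ is exact.

Let $A$ be the quotient of $\ov R/\soc\ov R$ by the ideal $k^2$. Its maximal ideal is $N$, so $C\otimes A\to C\otimes k$ is a quasi-isomorphism. By Nakayama's lemma, every element of $C\otimes A$ is a cycle. Then the exact complex $C\otimes N$ has zero differential, so $b=0$.
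\end{proof}

\section{The main result.}

\begin{theorem}\label{main}
Let $R$ be a complete Gorenstein local ring of dimension one, with algebraically closed residue field, which is not a hypersurface. Use Notation~\ref{decomp}.
\begin{enumerate}
\item The component $\Gamma_0$ of $\m$ is $\ZZ T$, where $T$ is a star with $r$ arms. The $i$th arm has one vertex if $e_i=1$, and is infinite otherwise.
\item Every other component is a tube if it is periodic, and is $\ZZ A_\infty$, $\ZZ A_\infty^\infty$ or $\ZZ D_\infty$ if it is not.
\item Assume that $(e_1,\dots,e_r)$ is not, up to order, $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$. Then the components $\Gamma\neq\Gamma_0$ of type $\ZZ A_\infty^\infty$ or $\ZZ D_\infty$ are in bijection with the pairs $(i,O)$, where $e_i=2$ and $O$ is a ring with
\[
\Lambda_i\subseteq O\subseteq\eps_iQ,\qquad 2\le\ell(O/\Lambda_i)<\infty .
\]
The component corresponding to $(i,O)$ contains the indecomposable summands of $O$. It is $\ZZ A_\infty^\infty$ if $O$ is local, and $\ZZ D_\infty$ otherwise.
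\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{star}.

\smallskip
(2) By Proposition~\ref{periodic}, we need only consider a nonperiodic $\Gamma=\ZZ T/\Pi\ne\Gamma_0$. By Proposition~\ref{finite}, $T$ is infinite. By Lemma~\ref{noturn} and \ref{cover}, we may assume that there is a turning map $X\to Y$.

Let $T_0$ be any finite subtree whose image contains the orbits of the summands of $X$. By Lemma~\ref{waist}(4), we can choose $x$ general for the orbits in this image, with $\sigma(X)>0$. By Proposition~\ref{additive}, $\sigma$ defines a nonnegative function on $T$ which is additive at each vertex of $T_0$. Hence
\begin{equation}\label{positive}
\sigma>0\ \text{ on }T_0 .
\end{equation}
On a proper subtree of $T_0$, the function $\sigma$ is subadditive and not additive. So every finite subtree of $T$ is a Dynkin diagram of type $A$, $D$ or $E$. Therefore $T$ is $A_\infty$, $D_\infty$ or $A_\infty^\infty$. In the first two cases $\Pi=1$ by \ref{cover}.

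In the third case, label the vertices of $\ZZ T$ as $X_{i,j}$ for $i,j\in\ZZ$, with arrows to $X_{i+1,j}$ and $X_{i,j+1}$, and $\tau X_{i,j}=X_{i-1,j-1}$. By \ref{cover}, $\Pi$ consists of translations of $\ZZ^2$. Additivity gives $e(X_{i,j})=u(i)+u'(j)$, where $u$ and $u'$ are integer valued and bounded below. The map $X_{i,j}\to X_{i+1,j}$ is turning exactly when
\begin{equation}\label{turn}
u(i-1)\ge u(i)<u(i+1).
\end{equation}
The function $u$ attains its minimum, and $u(i)=u(i+1)$ at most once by \ref{mono}. So \eqref{turn} has a solution.

Given finitely many solutions $i$, Lemma~\ref{waist}(4) provides an $x$ such that $k$ is a summand of each $\ov{X_{i,i}}$. Then each $\Omega^ik$ is a summand of $\ov{X_{0,0}}$. So there are at most $e(X_{0,0})$ solutions. The same holds for $u'$. A translation in $\Pi$ preserves these two finite nonempty sets, so it is trivial.

\smallskip
(3) Let $\Gamma\ne\Gamma_0$ be $\ZZ A_\infty^\infty$ or $\ZZ D_\infty$. We first find $X\in\add\Gamma$ and turning maps $X\to Y_1$ and $X\to Y_2$ with
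\[
\md\tau^{-1}X=Y_1\oplus Y_2.
\]
For $\ZZ A_\infty^\infty$, relabel so that $0$ solves \eqref{turn} for both $u$ and $u'$, and take $X=X_{0,0}$. For $\ZZ D_\infty$, let $X$ be the sum of two leaves with a common successor $Y$, and put $Y_1=Y_2=Y$. If $u(i)=e(\tau^{-i}X)$, then
\[
2\bigl(e(\tau^{-i}Y)-e(\tau^{-i}X)\bigr)=u(i+1)-u(i).
\]
As before \eqref{turn} has a solution, so after a shift $X\to Y$ is turning.

Choose a large $T_0$ and $x$ as in \eqref{positive}, with $x$ also general for the $\n_i$ and their neighbours. By Proposition~\ref{additive}, both $\sigma$ and $\nu$ are additive on $T_0$. For $D_\infty$, additivity at the leaves shows that each takes the same value on $X$ and $Y$. For $A_\infty^\infty$, take $T_0$ to be an interval centred at $X$, of radius greater than $e(X)$. On it $\sigma$ and $\nu$ are affine, with positive integer values, and are at most $e(X)$ at the centre. So they are constant.

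Thus Proposition~\ref{double} applies to both maps. Their fibres $B_1,B_2$ have the form $\eps\Lambda$ and multiplicity two. By our assumption on the $e_i$, this forces $e\ge5$. Moreover
\[
(1+q^{-1})[X]=[Y_1]+[Y_2]=2[X]+2(q^{-1}-1)[k].
\]
So $[X]-2[k]$ is $q$-invariant, that is, $\ov X\cong k^2\oplus G$ with $\Omega G\cong G$. Lemma~\ref{noperiodic} gives $\ov X\cong k^2$.

The AR sequences and the sequence $0\to X\to R^2\to\tau^{-1}X\to0$ now show that $\rank Y_1+\rank Y_2=2$ at each minimal prime. Since $B_l^*$ is cyclic, $Y_l/X$ has rank $1-\rank B_l$. Hence
\[
2\rank X=\rank B_1+\rank B_2 .
\]
The ranks on the right are $0$ or $1$, so all three ranks agree. Thus $X$ is a fractional ideal of $B_1=\eps\Lambda$, and is isomorphic to a finite birational extension $O$ of this ring.

We have $O\ne\eps\Lambda$ since $X$ is not cyclic. We have $\ell(O/\eps\Lambda)\ne1$, since otherwise $X\cong\eps\n\in\add\Gamma_0$. If $\eps$ were not primitive, $\End(\eps\n)$ would already be a product of two DVRs, leaving no room for $O$. So $\eps=\eps_i$, and $(i,O)$ is a pair as in the statement. The ring $O$ is local exactly in the case $\ZZ A_\infty^\infty$.

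No other pair has its summands in $\Gamma$. Indeed, for $\ZZ A_\infty^\infty$ the formulas above give
\[
e(X_{i,j})=\ell(\Omega_{\ov R}^{-i}k)+\ell(\Omega_{\ov R}^{-j}k),
\]
so $X$ is the only vertex of multiplicity at most two. For $\ZZ D_\infty$, the leaves have multiplicities $\ell(\Omega_{\ov R}^nk)$, and every other multiplicity is a sum of two of these with distinct $n$. So the summands of $X$ are the only vertices of multiplicity at most two.

Conversely, let $(i,O)$ be such a pair and put $D=\Lambda_i$. Then $\ov O\cong k^2$ for every admissible $x$. As $D$ and $O$ are Gorenstein, we can write $R\cap\eps_iQ=yD$ and $(D:O)=cO$. Here $\ell(O/yO)=\ell(D/yD)=2$. Thus $O^*=ycO$ and $\stEnd_R(O)=O/ycO$.

If $O$ is local, let $z\in O$ generate the socle of $O/yO$. Otherwise $O=V\times V'$ for two branches of multiplicity one, and we let $z=(1,0)$. In both cases $O=D+Dz$. The maps $(o,o')\mapsto o+o'$ and $(d,d')\mapsto d+d'z$ define a surjection of complexes
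\[
\bigl(O\oplus O\xrightarrow{\ cz\,\oplus\, c\ }D\oplus D\bigr)\longrightarrow\bigl(O\xrightarrow{\ cz\ }O\bigr)
\]
with exact kernel. So in $\T$,
\begin{equation}\label{cone}
\cone(cz\colon O\to O)\cong\cone(cz\colon O\to D)\oplus\cone(c\colon O\to D).
\end{equation}

The summands of $O$ have nonzero constant $P$, so they are not periodic. They do not lie in $\Gamma_0$. Indeed, the only vertices there with constant $P$ are the $\n_l$, and a summand of $O$ of this form would force $O\cong\n_i$ and $\ell(O/D)=1$.

Suppose $O$ is local. Then $cz$ generates the socle of $\stEnd_R(O)$, so the left side of \eqref{cone} is $\md\tau^{-1}O$. It is decomposable because $O\ncong D$. Take $x$ general for sufficiently many vertices. By Proposition~\ref{additive}, a vertex of $\ZZ A_\infty$ or $\ZZ D_\infty$ which is not a leaf has $P$ divisible by $1+q+\dots+q^l$ or by $1+q^l$, respectively, for some $l\ge1$. Since $P(O)=2$, the component of $O$ is $\ZZ A_\infty^\infty$.

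Suppose $O=V\times V'$. Then $cz$ generates the socle of $\stEnd_R(V)$ and is zero on $V'$. So the left side of \eqref{cone} is $\md\tau^{-1}V\oplus V'\oplus V'[1]$. Since $czO=D\cap V$, the first term on the right is $V'\oplus V'[1]$. Hence $\md\tau^{-1}V\cong D/cO$ in $\T$, and by symmetry the same holds for $V'$. So two distinct vertices have the same middle term. Among the shapes in (2), this happens only in $\ZZ D_\infty$.
\end{proof}

\begin{cor}\label{Ainfty}
For $R$ as in Theorem~\ref{main}, the following are equivalent.
\begin{enumerate}
\item Every component is a tube or $\ZZ A_\infty$.
\item The component of $\m$ is $\ZZ A_\infty$.
\item Either $r=1$, or $r=2$ and $\min(e_1,e_2)=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{main}(1) gives (1)$\Rightarrow$(2)$\Leftrightarrow$(3). Under (3) no $e_i$ equals two, since $e\ge4$. So (1) follows from the rest of the theorem.
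\end{proof}

\begin{cor}\label{domain}
Let $R$ be a complete Gorenstein local ring of dimension one with algebraically closed residue field, possibly a hypersurface. If $R$ has only one minimal prime, then every infinite component is a tube or $\ZZ A_\infty$.
\end{cor}

\begin{proof}
Over a hypersurface all vertices are periodic, and Proposition~\ref{periodic} applies. Otherwise $Q$ is local, so $r=1$.
\end{proof}

\section{Examples.}

\begin{sit}
Corollary~\ref{domain} applies to all Gorenstein numerical semigroup rings over $k$. It also applies to $\mathcal O[X_1,\dots,X_n]/(X_1^{a_1},\dots,X_n^{a_n})$, where $\mathcal O$ is a complete DVR with residue field $k$. This family includes the rings whose Heller components are studied in \cite{AKM,Mi}.
\end{sit}

\begin{sit}
Let $(\Lambda_i,\n_i)$, for $1\le i\le r$, be reduced complete curve singularities over $k$, each having a canonical ideal $I_i$ of colength two. Choose linear forms $\lambda_i\colon\n_i\to k$ with kernel $I_i$, and put
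\[
R=k+\Bigl\{(f_i)\in\bigoplus_i\n_i\ :\ \sum_i\lambda_i(f_i)=0\Bigr\}\subseteq\prod_i\Lambda_i .
\]
Let $\delta_i$ be the colength of $\Lambda_i$ in its normalization. In the normalization of $R$, the ring $R$ has colength $\sum(\delta_i+1)$, and by canonical duality the conductor has colength $\sum(2\delta_i+2)$. So $R$ is Gorenstein, and $\n=\bigoplus\n_i$.

Take $\Lambda_i=k+t^{e_i}k[[t]]$, with $\lambda_i$ the coefficient of $t^{2e_i-1}$, for any positive integers $e_i$ with sum $e\ge4$. Then $R$ has embedding dimension at least $e-1\ge3$. So every star whose arms have length one or infinity occurs in Theorem~\ref{main}(1), except for the Dynkin diagrams $A_2$, $A_3$ and $D_4$. For example, $(1,1,1,1)$ gives $\widetilde D_4$, and $(2,2,2)$ gives a star with three infinite arms.

Next take three copies of $k[[t]]$ and a double point of type $A_n$, with $n\ge2$. Then $e=5$. The overrings of the double point in its normalization form a chain of length $\lceil n/2\rceil$. So besides $\Gamma_0$, exactly $\lceil n/2\rceil-1$ components are neither tubes nor $\ZZ A_\infty$. If $n$ is even they are all $\ZZ A_\infty^\infty$, and if $n$ is odd exactly one of them is $\ZZ D_\infty$.
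\end{sit}

\begin{sit}
The three cases left out of Theorem~\ref{main}(3) are those in which $\Lambda$ is a fibre product of two double points over $k$. They include the tame curves $k[[X,Y,Z]]/(XY,X^a+Y^b+Z^2)$ of \cite{DG}. Parts (1) and (2) apply to them, but we do not enumerate their components of type $\ZZ A_\infty^\infty$ and $\ZZ D_\infty$.
\end{sit}

\end{document}
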